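# Fibered Knots Whose Monodromies Do Not Extend to Any Handlebody and the Solvable Filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fibered knots occur at every depth of the Cochran–Orr–Teichner filtration of the knot concordance group. For each $n\ge2$, fibered knots in $S^3$ of genus 16 generate a subgroup of infinite rank in $\mathcal F_n/\mathcal F_{n.5}$. Their monodromies extend to no handlebody. Yet they agree with homeomorphisms that do extend, both modulo the $n$th derived subgroup of the handlebody's fundamental group and modulo any prescribed term of the Johnson filtration.

## 1. Introduction

A fibered knot is determined by one homeomorphism of a surface, its monodromy. Casson and Gordon [CG] proved that the knot is homotopy ribbon in a homotopy 4-ball exactly when the closed monodromy extends to a handlebody. This is a principal reason to ask which homeomorphisms extend, and how well algebra can recognize them.

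Jorgensen [J] and Hain [Hai] found homeomorphisms that extend to no handlebody and act trivially on a given nilpotent quotient of the surface group. These act trivially on homology, so they are never monodromies of knots. Moreover, the higher-order concordance invariants of knots come from solvable quotients rather than nilpotent ones. In this paper we construct monodromies of knots that appear to extend in any prescribed solvable quotient, and we show that the knots are nevertheless not slice.

### 1.1 Preliminaries

Manifolds are compact and oriented, and 4-manifolds and concordances are topological. A homeomorphism of a closed surface $\Sigma$ *extends to some handlebody* if it is the restriction of a homeomorphism of a handlebody $\mathcal H$, for some identification $\Sigma=\partial\mathcal H$. Mapping classes of a surface with boundary fix the boundary pointwise. We write $T_c$ for the Dehn twist about $c$.

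Let $M_K$ denote zero surgery on a knot $K$. If $K$ is fibered, then $M_K$ is the mapping torus $\Sigma\times[0,1]/(x,1)\sim(f(x),0)$ of the *closed monodromy* $f$.

### 1.2 Introductory examples

**Example 1.1.** Let $J$ have fiber $Y$ and monodromy $h$. The closed fiber of $J\#-J$ is the double of $Y$, and the closed monodromy is the double of $h$. It extends to the handlebody $Y\times[0,1]$.

**Example 1.2** (Stallings [Sta]). Call a planar subsurface $S$ of a fiber *flat* if it lies in an embedded disk in $S^3$. Composing the monodromy with any element of $\mathrm{Mod}(S)$ gives the monodromy of another fibered knot in $S^3$. To see this, write the element as a product of twists and place the twisting curves on successive fibers. They bound disks in parallel copies of the embedded disk, so they form a zero-framed unlink. Twisting is $\pm1$ surgery on this unlink, which returns $S^3$.

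### 1.3 Model for $\Sigma$

Let $J_0$ be the sum of a trefoil and a figure-eight knot. The fibers of the two summands contain Hopf bands of opposite handedness. Band their cores together, crossing the summing sphere once. The resulting curve $x$ is a nonseparating, zero-framed unknot on the fiber.

The rational Alexander module of $J_0$ is
$$\mathbb Q[t]/(t^2-t+1)\oplus\mathbb Q[t]/(t^2-3t+1).$$
The summands are simple and non-isomorphic, and $x$ is nonzero in both. So $x$ generates the module.

Let $J$ be the sum of four copies of $J_0$, with fiber $Y$ of genus 8 and monodromy $h$. The boundary sum of annuli about the four copies of $x$ is a flat disk with four holes, $S_0\subset Y$. We arrange that $S_0$ meets $\partial Y$ in one arc $I$ of its outer boundary. The group $F=\pi_1S_0$ is a free factor of $E=\pi_1Y$.

Call a field $\mathbb F$ *admissible* if the images of the four copies of $x$ under nonnegative powers of $h$ span $H_1(Y;\mathbb F)$. Then $\mathbb Q$ is admissible, and so is $\mathbb F_p$ for all large $p$.

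From now on, $\Sigma$ is the double of $Y$, of genus 16, and $f_0$ is the double of $h$. We put $\mathcal H=Y\times[0,1]$ and let $\phi:\pi_1\Sigma\to E$ be induced by inclusion. The base point is an endpoint of $I$.

The surface $S=S_0\cup_I\bar S_0$ is a flat disk with eight holes in the fiber of $J\#-J$. Choose disjoint arcs in $S_0$, with ends on $I$, each cutting off one hole. Their doubles $\mu_1,\dots,\mu_4$ bound disks in $\mathcal H$, and they bound disjoint two-holed disks $D_i\subset S$.

Choose standard generators $\xi_1,\xi_1',\dots,\xi_4,\xi_4'$ of $\pi_1S$ with $\pi_1D_i=\langle\xi_i,\xi_i'\rangle$ and $\mu_i=\xi_i\xi_i'$. The elements $x_i=\phi(\xi_i)=\phi(\xi_i')^{-1}$ form a basis of $F$. Finally, let $P_0\subset S$ be a four-holed sphere bounded by $\mu_1,\mu_2,\mu_3$ and a curve representing $\mu_1\mu_2\mu_3$.

## 2. The derived series of a group

### 2.1 Basic definitions

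We write $G^{(n)}$ for the derived series, with $G^{(0)}=G$, and $\gamma_kG$ for the lower central series, with $\gamma_1G=G$. A group is *PTFA* if it has a finite normal series with torsion-free abelian quotients.

If $\Lambda$ is PTFA and $\mathbb F$ is a field, then $\mathbb F\Lambda$ is an Ore domain. Its skew field of fractions $\mathcal K$ is flat over it.

**Theorem 2.1** (Strebel [Str]). *The rank over $\mathcal K$ of a matrix with entries in $\mathbb F\Lambda$ is at least the rank over $\mathbb F$ of its augmentation. Hence Betti numbers over $\mathcal K$ are at most those over $\mathbb F$.*

Let $G$ be free on $x_1,\dots,x_r$. An element of $G^{(n)}$ lies in $G^{(n+1)}$ exactly when its Fox derivatives vanish in $\mathbb Z[G/G^{(n)}]$. For $n\ge1$, these derivatives identify $G^{(n)}/G^{(n+1)}$ with the module
$$\Big\{(v_i)\in\mathbb Z[G/G^{(n)}]^r:\ \sum v_i(x_i-1)=0\Big\},$$
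which has rank $r-1$.

### 2.2 The intersection form

The homology of a $\Lambda$-cover of a surface carries the skew-Hermitian form
$$\langle y,y'\rangle=\sum_{g\in\Lambda}(y\cdot gy')\,g.$$
If the simple closed curve $c$ has trivial image in $\Lambda$, then $T_c$ preserves the homomorphism to $\Lambda$, and
$$T_c^q(y)=y\pm q\langle y,c\rangle c.\tag{2.1}$$

**Lemma 2.2.** *Give $\Sigma$ and $\mathcal H$ coefficients by an injection of $E/E^{(j)}$ into a PTFA group $\Lambda$, and let $\mathbb F$ be admissible. Then*
$$L=\ker\big(H_1(\Sigma;\mathcal K)\to H_1(\mathcal H;\mathcal K)\big)$$
*satisfies $L=L^\perp$, and $L$ is spanned by the loops $f_0^l(\mu_i)$ with $l\ge0$.*

*Proof.* The first statement is Poincaré–Lefschetz duality.

By flatness, $L$ is spanned by the classes of elements of $\ker\phi$. This subgroup is normally generated by the elements $w\bar w^{-1}$, where $w\in E$ and $\bar w$ is its mirror image. The map $\Delta(w)=[w\bar w^{-1}]$ is a crossed homomorphism. So for a basis $\{e_s\}$ of $E$ we have
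$$\Delta(w)=\sum_s\frac{\partial w}{\partial e_s}\Delta(e_s),$$
and the $\Delta(e_s)$ span $L$.

Now $\mu_i$ is conjugate to $y_i\bar y_i^{-1}$, where $y_i\in E$ is homologous to $\pm x_i$. By admissibility, some 16 of the elements $h^l(y_i)$ form a basis of $H_1(Y;\mathbb F)$. Their Fox Jacobian is invertible over $\mathcal K$ by Theorem 2.1, so their images under $\Delta$ span $L$. ∎

## 3. Mapping classes, knots and their filtrations

### 3.1 The Johnson and solvable filtrations

The Johnson subgroup $\mathcal J(k)$ consists of the mapping classes of a surface with one boundary component that act trivially on $\pi_1/\gamma_k\pi_1$.

**Definition 3.1** ([COT1]). An *$n$-solution* for $K$ is a spin 4-manifold $W$ with $\partial W=M_K$ that satisfies two conditions.

* Inclusion induces an isomorphism $H_1(M_K)\cong H_1(W)$.
* With $\pi=\pi_1W$ and $2r=b_2(W)$, there are classes $\ell_1,\dots,\ell_r,\ell_1',\dots,\ell_r'$ in $H_2(W;\mathbb Z[\pi/\pi^{(n)}])$ with $\ell_i\cdot\ell_j=0$ and $\ell_i\cdot\ell'_j=\delta_{ij}$.

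It is an *$(n.5)$-solution* if, in addition, the $\ell_i$ lift to classes over $\mathbb Z[\pi/\pi^{(n+1)}]$ whose intersections all vanish. The knots admitting such solutions are called *$n$-solvable* and *$(n.5)$-solvable*. They form subgroups $\mathcal F_n\supset\mathcal F_{n.5}$ of the concordance group.

Slice knots lie in every term. The Casson–Gordon invariants vanish on $\mathcal F_{1.5}$.

Cochran, Orr and Teichner [COT1, COT2] proved that $\mathcal F_2/\mathcal F_{2.5}$ has infinite rank. Cochran and Teichner [CT] found an element of infinite order at every level, and Cochran, Harvey and Leidy [CHL] proved infinite rank at every level. Further families are given in [C1, K]. These examples are built from satellites of winding number zero, which are never fibered.

On the side of surfaces, extension is decidable [CL, AR] and has been related to laminations [BJM]. Maher and Schleimer [MS] showed that every Johnson subgroup acts loxodromically on the compression body graph. These results do not obstruct sliceness.

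**Problem 3.2.** Are there non-slice fibered knots arbitrarily deep in the solvable filtration?

To our knowledge, no fibered knot was known to be nontrivial in $\mathcal F_n/\mathcal F_{n.5}$ for any $n\ge2$.

### 3.2 Statement of results

**Theorem 6.1.** *Let $n\ge2$ and $k\ge3$. There are fibered knots $K_1,K_2,\dots$ in $S^3$, all of genus 16, with the following properties.*

1. *Each $K_i$ is $n$-solvable.*
2. *No nontrivial linear combination of the $K_i$ is $(n.5)$-solvable.*
3. *The closed monodromy $f$ of each $K_i$ extends to no handlebody. However, there is an $f_1$ extending to $\mathcal H$ such that $ff_1^{-1}\in\mathcal J(k)$ and $\phi f_*\equiv\phi f_{1*}$ modulo $(\pi_1\mathcal H)^{(n)}$.*

**Corollary 6.2.** *For every $n\ge2$, the fibered knots of genus $g$ in $\mathcal F_n$ generate a subgroup of infinite rank in $\mathcal F_n/\mathcal F_{n.5}$, provided $g=16$ or $g\ge18$.*

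The proof has two new ingredients. The first, in Section 4, estimates the $\rho$-invariant of a product of large powers of twists, uniformly over all coefficient systems. It lets us force any solution to resemble the mapping torus of $\mathcal H$. The second, in Section 5.1, produces simple closed curves of every depth in the derived series on one fixed handlebody. Such curves appear in work of Nichols [N], with the genus growing along with the depth.

Several ideas come from earlier work. The use of the Cheeger–Gromov bound is from [CT], and the capping of summands is from [CHL]. The use of a different prime for each knot is due to Cha [C1], and the localized derived series follows Harvey [Har]. Our modification of the monodromy is a string link infection [CFT] by a pure braid. Pure braids are placed in the mapping class group as by Oda and Levine [Le], whose embedding is also used in [J].

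## 4. The von Neumann $\rho$-invariants

### 4.1 Basic properties

A closed 3-manifold $M$ and a homomorphism $\psi:\pi_1M\to\Gamma$ have an invariant $\rho(M,\psi)\in\mathbb R$. We use four facts.

**(R1)** The invariant depends only on $\ker\psi$, and it changes sign with the orientation. If $\psi$ is defined on a 4-manifold $W$, then the sum of the $\rho$-invariants of the boundary components is $\mathrm{sign}^{(2)}_\Gamma W-\mathrm{sign}\,W$. See [C2].

**(R2)** For fixed $M$, the numbers $|\rho(M,\psi)|$ are bounded independently of $\Gamma$ and $\psi$ [ChG; C2, Theorem 1.3].

**(R3)** For a surjection of $\pi_1M_K$ onto $\mathbb Z$ or $\mathbb Z/p$, the invariant is the average of the Levine–Tristram signatures of $K$ over the circle or over the $p$th roots of unity, respectively [COT2, CO].

**(R4)** Suppose $\Gamma^{(n+1)}=1$ and $\Gamma$ has a finite normal series whose quotients are abelian with no torsion prime to $p$. Suppose $\psi:\pi_1M_K\to\Gamma$ extends over an $(n.5)$-solution and sends a meridian to an element of infinite order. Then $\rho(M_K,\psi)=0$ [C1, Theorem 1.3; CO, Lemma 6.8].

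### 4.2 The behavior of $\rho$ under Dehn twists

Let $M_0$ be a connected 3-manifold bounded by $s$ tori, with positively oriented bases $(m_i,\lambda_i)$. Let $M_0(N_1,\dots,N_s)$ be its filling along the slopes $m_i+N_i\lambda_i$. The curve $\lambda_i$ is isotopic to the core of the $i$th filling.

**Proposition 4.1.** *There are odd functions $r_o:\mathbb Z\to\mathbb R$, for $o\in\{1,2,\dots,\infty\}$, with $r_1=0$ and with the following properties.*

*(a) Every $M_0$ has a constant $C$ such that*
$$\Big|\rho\big(M_0(N_1,\dots,N_s),\psi\big)-\sum_ir_{o_i}(N_i)\Big|\le C$$
*for all $N_i$ and all $\psi$. Here $o_i$ is the order of $\psi(\lambda_i)$.*

*(b) There is a sign $\epsilon$ such that $r_o(\epsilon4^j)\to+\infty$ as $j\to\infty$, whenever $o$ is an odd prime or $\infty$.*

*Proof.* Let $Q$ be the product of a once-punctured torus with $S^1$. Let $m$ be the boundary of the punctured torus and $\lambda$ the circle factor. Then $Q(N)$ is a circle bundle over the torus of Euler number $\pm N$. The class $\lambda$ is central of infinite order, so it has order exactly $o$ in
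$$G_{N,o}=\pi_1Q(N)/\langle\lambda^o\rangle,$$
where no relation is added if $o=\infty$.

For $o>1$, put $r_o(N)=\rho(Q(N),G_{N,o})$. Reflecting the circle factor shows that $r_o$ is odd. For $o=1$, the homomorphism extends over the disk bundle, so $|\rho(Q(N),G_{N,1})|\le2$.

(a) Start with the products of $[0,1]$ with $M_0(N_1,\dots,N_s)$ and with each $-Q(N_i)$. Identify corresponding filling solid tori in their top boundaries. The result is a cobordism to the closed manifold $\hat M$ formed by gluing $s$ copies of $-Q$ to $M_0$. The point is that $\hat M$ does not depend on the $N_i$.

Amalgamate $\Gamma$ with each $G_{N_i,o_i}$ along the cyclic subgroup of order $o_i$. Every factor injects into the amalgam, and the given homomorphisms combine over the cobordism. Relative to its bottom boundary, the cobordism is homotopy equivalent to a complex with $s$ one-cells and $s$ two-cells. So both of its signatures are at most $s$ in absolute value. Now apply (R1), and apply (R2) to $\hat M$.

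(b) Let $M_0$ be the exterior of the link formed by the closed 2-braid $\kappa$ with one positive crossing and its axis $c$. Surgery with coefficients $-4N$ on $\kappa$ and $-1/N$ on $c$ gives $M_K$ for the torus knot $K=T_{2,2N+1}$.

Use the meridian–longitude basis on $c$, and the basis (longitude, $-$meridian) on $\kappa$. The filling parameters are then $\pm(4N,-N)$. The two cores represent $\pm1$ and $\pm2$ in $H_1(M_K)$, so both have order $o$ in the cyclic quotient of order $o$.

The Levine–Tristram signatures of $K$ are nonpositive, and they are at most $-N$ on the open left half of the circle. By (R3) and part (a),
$$\pm\big(r_o(4N)-r_o(N)\big)\ge N/3-C\qquad(N\ge1),$$
with a sign independent of $o$ and $N$. Summing over $N=1,4,\dots,4^{j-1}$ proves (b). ∎

For finite cyclic coefficients, compare Cha's surgery computations [C3].

Inserting $T_c^N$ into a monodromy is a filling of the above kind on $c$, where $\lambda$ is a parallel copy of $c$ in the fiber. We choose the handedness of $T_c$ so that the parameter is $N$.

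## 5. Handlebodies and the derived series

### 5.1 Deep curves

A closed curve $c\subset S$ has *depth $n$* if $\phi(c)\in F^{(n)}\setminus F^{(n+1)}$. Put $G_n=F/F^{(n)}$ and $A_n=F^{(n)}/F^{(n+1)}$.

**Proposition 5.1.** *Let $n\ge1$ and $q_0\ge1$. There is a four-holed sphere $P\subset S$ such that $\phi(\pi_1P)\subset F^{(n)}$, the image of $\pi_1P$ in $A_n$ lies in $q_0A_n$, and all four boundary curves of $P$ have depth $n$.*

*Proof.* We induct on $n$. From one simple closed curve of depth $n$ we will produce both $P$ and a simple closed curve of depth $n+1$.

To begin, consider the half twist $\xi_1'\mapsto\xi_2$, $\xi_2\mapsto\xi_2^{-1}\xi_1'\xi_2$. Its square takes $\mu_1$ to $\xi_1\xi_2^{-1}\xi_1'\xi_2$. This simple curve maps to $x_1x_2^{-1}x_1^{-1}x_2$, so it has depth 1.

Now let $c$ be simple of depth $n$, and let $\mathcal K$ be the skew field of fractions of $\mathbb QG_n$. Define crossed homomorphisms $u_i:F\to\mathbb ZG_n$ by
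$$u_i(v)=\frac{\partial v}{\partial x_i}(x_i-1).$$
Thus $u_i(x_i^l)=x_i^l-1$, and $u_i(x_j)=0$ for $j\neq i$. On $A_n$ these maps are linear and sum to zero. So $(u_1,u_2,u_3)$ is injective on $A_n$ and identifies $\mathcal K\otimes A_n$ with $\mathcal K^3$.

For a loop $y$ in $S$, lifted to the $G_n$-cover, we have
$$\langle y,\mu_i\rangle=\pm u_i(\phi y),\tag{5.1}$$
with a fixed sign. Indeed, both sides are crossed homomorphisms in $y$ that vanish on $\pi_1D_j$ for $j\ne i$. A loop $y\in\pi_1D_i$ enters $D_i$ through one lift of $\mu_i$ and leaves through its translate by $\phi(y)$.

*Step 1: three independent curves.* Let $v\in A_n$ be the class of $c$, and choose $i$ with $u_i(v)\ne0$. Let $F_i$ be generated by the $x_j$ with $j\ne i$.

For $w\in F_i^{(n)}$, push the disk $D_i$ around a loop in its complement that maps to $w^{\pm1}$. With the appropriate sign, this homeomorphism covers the automorphism of $F$ that sends $x_i$ to $wx_iw^{-1}$ and fixes the other generators. It takes $c$ to a simple curve of depth $n$ with class
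$$v-u_i(v)[w].$$
The classes $[w]$ span a two-dimensional subspace on which $u_i$ vanishes. Hence there are simple curves $c_1,c_2,c_3$ of depth $n$ whose classes $v_1,v_2,v_3$ form a basis of $\mathcal K\otimes A_n$. The matrix $U=(u_i(v_l))_{l,i\le3}$ is invertible over $\mathcal K$.

*Step 2: the surface $P$.* Put $\theta=T_{c_1}^qT_{c_2}^qT_{c_3}^q$. Then $\phi\theta\equiv\phi$ modulo $F^{(n)}$. Let $a_j\in A_n$ be the class of $\phi\theta(\mu_j)$. By (2.1) and (5.1), $a_j\in qA_n$ and
$$\big(u_i(a_j)\big)_{j,i\le3}=q\big(\pm\bar U^{\,t}U+qM_1+q^2M_2\big),$$
where $M_1$ and $M_2$ do not depend on $q$.

A matrix over $\mathcal K[q]$ that is invertible at $q=0$ is invertible at all but finitely many integers. To see this, triangularize it by the Euclidean algorithm, and note that a nonzero polynomial has only finitely many central roots.

So for a large multiple $q$ of $q_0$, the classes $a_1,a_2,a_3$ are independent over $\mathbb ZG_n$. The same calculation for $\theta^{-1}$ shows that the class $b$ of $\phi\theta^{-1}(\mu_1)$ is nonzero for large $q$.

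The boundary curves of $P=\theta(P_0)$ have classes $a_1$, $a_2$, $a_3$ and $a_1+a_2+a_3$. So $P$ is as required.

*Step 3: the next depth.* Let $\sigma\in\mathrm{Mod}(P_0)$ be the Borromean braid. It fixes $\pi_1D_4$. For $i\le3$ it conjugates $\pi_1D_i$ by an element of $\pi_1P_0$ congruent to $[\mu_{i+1},\mu_{i+2}]^{\pm1}$ modulo $\gamma_3\pi_1P_0$, with indices taken modulo 3.

Write $R=F^{(n)}$. Then $\phi\theta\sigma$ and $\phi\theta$ agree modulo $\gamma_2R$. So
$$\delta(y)=\phi\theta\sigma(y)\cdot\phi\theta(y)^{-1}$$
defines a crossed homomorphism into the $G_n$-module $\gamma_2R/\gamma_3R=\bigwedge^2_{\mathbb Z}A_n$.

For $y\in\pi_1D_i$ with $i\le3$, we have $\delta(y)=(1-\phi y)z_i$, where $z_i=\pm a_{i+1}\wedge a_{i+2}$. On $\pi_1D_4$ the map $\delta$ vanishes. Therefore, for every $y$,
$$\delta(y)=-\sum_{i\le3}u_i(\phi y)\,z_i.$$

Take $y=\theta^{-1}(\mu_1)$, so that $\phi\theta(y)=1$. Then the simple curve $\theta\sigma\theta^{-1}(\mu_1)$ maps into $\gamma_2R=F^{(n+1)}$, and its class modulo $\gamma_3R$ is $-\sum u_i(b)z_i$.

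The elements $ga_i$, for $g\in G_n$ and $i\le3$, are independent over $\mathbb Z$. Hence so are the elements $gz_i=\pm ga_{i+1}\wedge ga_{i+2}$. Since $b\ne0$, the class is nonzero. As $F^{(n+2)}\subset\gamma_3R$, the curve has depth $n+1$. ∎

### 5.2 Construction of the knots

Fix $n\ge2$ and $k\ge3$. We construct the knots $K_i$ together with odd primes $p_i$. Suppose $p_1,\dots,p_{i-1}$ have been chosen.

Apply Proposition 5.1 with depth $n-1$ and $q_0=p_1\cdots p_{i-1}$. Let $d_1,\dots,d_4$ be the boundary curves of the resulting surface $P$. Since $F$ is a free factor of $E$, each $\phi(d_j)$ has a nonzero Fox derivative in $\mathbb Z[E/E^{(n-1)}]$. Choose an odd prime $p=p_i$ such that these derivatives remain nonzero modulo $p$ and $\mathbb F_p$ is admissible.

Let $e_1,e_2,e_3$ be the interior curves of a lantern relation in $P$. By that relation,
$$\beta_0=(T_{d_1}T_{d_2}T_{d_3}T_{d_4})^N\,T_{e_1}^{-N}T_{e_2}^{-N}T_{e_3}^{-N}$$
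lies in $\gamma_2\mathrm{Mod}(P)$ for every $N$.

For $s\ge2$, the quotient $\gamma_s/\gamma_{s+1}$ of $\mathrm{Mod}(P)$ is generated by finitely many commutators $[T_c,g]$ with $g\in\gamma_{s-1}$. In this quotient, $[T_c^m,g]=[T_c,g]^m$. Correcting $\beta_0$ one degree at a time, we obtain
$$\beta=\beta_0\prod_l\,[T_{c_l}^{m_l},g_l]\ \in\ \gamma_k\mathrm{Mod}(P).$$
The list of pairs $(c_l,g_l)$ is independent of $N$; only the exponents $m_l$ vary. Write each $g_l$ as a fixed word in twists. Then the twists in the correcting product occur in pairs, about the same curve and with opposite exponents.

Set
$$\tau=(T_{\mu_1}T_{\mu_2}T_{\mu_3}T_{\mu_4})^{N'},\qquad f_1=f_0\tau,\qquad f=\beta f_1.$$
By Example 1.2, $f$ is the closed monodromy of a fibered knot $K_i\subset S^3$ of genus 16. Write $M=M_{K_i}$.

As $N$ and $N'$ vary, the manifolds $M$ are fillings of one manifold $M_0$. It is the complement, in the mapping torus of $f_0$, of the twisting curves. Those of $\tau$ lie just above the base fiber, and those of $\beta$ lie just below it.

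Let $C$ be the constant that Proposition 4.1(a) gives for $M_0$. By part (b), we can choose $N$ and then $N'$ so that
$$r_p(N)>C,\qquad r_o(N')>7|r_o(N)|+C\quad\text{for }o=p\text{ and }o=\infty.\tag{5.2}$$
This completes the construction.

**Lemma 5.2.** *Let $o\in\{p,\infty\}$. Suppose $\psi:\pi_1M\to\Gamma$ sends $\pi_1P$ and $\mu_1,\dots,\mu_4$ into an abelian normal subgroup whose nontrivial elements all have order $o$. Then $\rho(M,\psi)>0$ in each of the following cases.*

*(a) Some $\psi(\mu_j)$ is nontrivial.*

*(b) We have $o=p$, and all four $\psi(d_j)$ are nontrivial.*

*Proof.* Slide a twisting curve of $\beta$ into the base fiber. This changes it by an element of $\mathrm{Mod}(P)$, which preserves its homology class in $P$. So the order of its image under $\psi$ does not depend on its position in the word for $\beta$.

Since the functions $r_o$ are odd, the paired twists cancel in the sum of Proposition 4.1. Let $n_\mu$, $n_d$ and $n_e$ count the curves $\mu_j$, $d_j$ and $e_j$ with nontrivial image. Then
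$$\rho(M,\psi)\ge n_\mu\,r_o(N')+(n_d-n_e)\,r_o(N)-C.$$
In case (a) this is positive by (5.2). In case (b) we have $n_d-n_e\ge1$, and it is again positive. ∎

### 5.3 An $n$-solution

The map $f_1$ extends over $\mathcal H$, and the extension induces $h_*$ on $E$. Let $X$ be the mapping torus of the extension. Since $h_*-1$ is invertible on $H_1(Y)$, the manifold $X$ has the homology of a circle, and $E$ is the commutator subgroup of $\pi_1X$.

Let $\hat P\subset\partial X$ be a thickened copy of $P$ just below the base fiber. Cutting $\hat P$ along $P$ and regluing by $\beta$ changes $\partial X$ into $M$.

For $\alpha\in\gamma_2\mathrm{Mod}(P)$, let $O_\alpha$ be the open book with page $P$ and monodromy $\alpha$. It contains $\hat P$ as a thickened page, and $H_1(O_\alpha)\cong H_1(\hat P)=\mathbb Z^3$.

**Lemma 5.3.** *The manifold $O_\beta$ bounds a spin 4-manifold $B$ such that $\pi_1B\cong H_1(\hat P)$ by inclusion and the intersection form of $B$ is a sum of hyperbolic planes.*

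*Proof.* We argue as Heap [He] does for mapping tori. Fix a spin structure on $\hat P$. It extends uniquely over $O_\alpha$, so we obtain a class $[O_\alpha]\in\Omega_3^{\rm spin}(T^3)$.

Gluing $O_\alpha\times[0,1]$ to $O_{\alpha'}\times[0,1]$ along thickened pages shows that $\alpha\mapsto[O_\alpha]$ is a homomorphism. It is invariant under conjugation by $\mathrm{Mod}(P)$, because that group preserves the homology and the spin structures of $P$. So it vanishes on $\gamma_3\mathrm{Mod}(P)$, which contains $\beta$.

Take a null-bordism $B$ and surger circles to make $\pi_1B=\mathbb Z^3$. Since $H_1(\partial B)\cong H_1(B)$, the intersection form is unimodular. It is also even. Connected sum with copies of Freedman's $\pm E_8$ manifold [F] makes the signature zero, and the form is then hyperbolic. ∎

Put $Z=X\cup_{\hat P}B$, so that $\partial Z=M$.

**Lemma 5.4.** *The manifold $Z$ is an $n$-solution for $K_i$. If $\psi:\pi_1Z\to\Gamma$ kills $\pi_1B$ and the abelianization factors through $\psi$, then $\rho(M,\psi)=0$.*

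*Proof.* By Mayer–Vietoris, $H_1(Z)\cong\mathbb Z$ is generated by a meridian and $H_2(Z)\cong H_2(B)$. The form is even and $H_1(Z)$ is torsion-free, so $Z$ is spin.

The group $\pi_1\hat P$ surjects onto $\pi_1B$ and maps into $E^{(n-1)}=(\pi_1X)^{(n)}$. Thus $B$ lifts to the $n$th derived cover of $Z$. A hyperbolic basis of $H_2(B)$ then gives the classes required by Definition 3.1.

For the second statement, use coefficients in the von Neumann algebra $\mathcal N\Gamma$. The mapping torus $X$ is $L^2$-acyclic [Lü, Theorem 6.63]. So the second map in
$$H_2(B)\to H_2(Z)\to H_2(Z,X)=H_2(B,\hat P)$$
is an isomorphism up to modules of dimension zero. The composite is an isomorphism, since the coefficients are untwisted on $B$. Hence $\mathrm{sign}^{(2)}_\Gamma Z=\mathrm{sign}\,B=0=\mathrm{sign}\,Z$. ∎

### 5.4 Kernels are isotropic

The next lemma is a version for fibers of the Blanchfield duality arguments in [COT1, CHL, C1].

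Let $W$ be a connected 4-manifold with $H_1(W)\cong\mathbb Z$ and nonempty boundary. Assume that each boundary component is zero surgery on a fibered knot whose meridian generates $H_1(W)$.

Let $\Gamma$ be a PTFA quotient of $\pi_1W$ through which the abelianization factors, and put $\Lambda=\ker(\Gamma\to\mathbb Z)$. Let $\mathcal K$ be the skew field of fractions of $\mathbb F\Lambda$, and let
$$\mathcal R=\mathcal K\otimes_{\mathbb F\Lambda}\mathbb F\Gamma=\mathcal K[t^{\pm1}].$$
For a boundary component $M$ with fiber $\Sigma$, we have $H_*(M;\mathcal R)=H_*(\Sigma;\mathcal K)$.

**Lemma 5.5.** *Suppose $H_2(W;\mathbb Z\Gamma)$ contains $\chi(W)$ classes whose intersection matrix is invertible over $\mathbb Z\Gamma$. Then $\langle\ ,\ \rangle$ vanishes on the kernel of $H_1(\Sigma;\mathcal K)\to H_1(W;\mathcal R)$.*

*Proof.* Let $\mathcal Q$ be the skew field of fractions of $\mathcal R$. Applying Theorem 2.1 to $W$ relative to a meridian gives $H_i(W;\mathcal Q)=0$ for $i\le1$. The boundary is $\mathcal Q$-acyclic, since its $\mathcal R$-homology is finite-dimensional over $\mathcal K$.

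By duality, the $\mathcal Q$-homology of $W$ is concentrated in degree 2, where it has dimension $\chi(W)$. So the given classes form a basis. They also form a basis over the larger skew field $\mathcal K((t))$.

Let $y$ and $y'$ lie in the kernel, and place them on disjoint fibers. Choose $\mathcal R$-chains $s$ and $s'$ in $W$ bounded by them. After adding an $\mathcal R$-combination of the given classes, we may assume that $s$ is orthogonal to all of those classes.

Over $\mathcal K((t))$, the cycle $y$ also bounds the cylinder $s_\infty=\pm\,y\times[0,\infty)$ in the boundary. The cycle $s-s_\infty$ is orthogonal to the basis, so it is zero in homology. Intersecting it with $s'$ gives
$$\sum_{l\ge0}\langle y,t^ly'\rangle\,t^l=\pm\,s\cdot s'\ \in\ \mathcal K[t^{\pm1}].$$
Thus $\langle y,t^ly'\rangle=0$ for large $l$.

Let $y'$ run over a finite $\mathcal K$-basis of the kernel. For each $l$, the elements $t^ly'$ again form a basis. So $y$ is orthogonal to the whole kernel. ∎

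## 6. The main theorem

**Theorem 6.1.** *The knots $K_i$ of Section 5.2 have properties (1), (2) and (3) of Section 3.2.*

*Proof.* Property (1) is Lemma 5.4.

For (2), suppose that a nontrivial combination $K=\#_l\,a_lK_l$ has an $(n.5)$-solution $W_0$. Let $i$ be the least index with $a_i\ne0$. We may assume $a=a_i>0$. We use the notation of Section 5.2 for $K_i$; in particular $p=p_i$.

*The 4-manifold.* Thicken the zero surgeries on all the summands of $K$, and glue them along neighborhoods of meridians. This gives the standard cobordism $V$ from their disjoint union to $M_K$. Attach $W_0$ to $M_K$, and cap each summand $\pm K_l$ with $l>i$ by its manifold $Z$ from Section 5.3.

The result $W$ has $H_1(W)\cong\mathbb Z$. Its boundary consists of $a$ copies $M^1,\dots,M^a$ of $M$, all with the same orientation.

We have $\chi(V)=0$, and the Euler characteristic of an $n$-solution is its second Betti number. So the classes of Definition 3.1 in $W_0$ and in the caps number $\chi(W)$ in all. They have an invertible intersection matrix over every quotient $\Gamma$ of $\pi_1W$ with $\Gamma^{(n)}=1$.

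*The coefficient systems.* Put $\Pi=\pi_1W$ and $\Pi^{[0]}=[\Pi,\Pi]$. For $0\le j\le n-1$, define inductively
$$\Pi^{[j+1]}=\ker\Big(\Pi^{[j]}\to\mathcal K_j\otimes H_1\big(\Pi^{[j]};\mathbb F_{(j)}\big)\Big).$$
Here $\mathbb F_{(j)}=\mathbb Q$ for $j<n-1$ and $\mathbb F_{(n-1)}=\mathbb F_p$. The skew field $\mathcal K_j$ consists of the fractions of $\mathbb F_{(j)}[\Pi^{[0]}/\Pi^{[j]}]$, and the tensor product is taken over that ring.

These subgroups are normal in $\Pi$. Let $\psi_j:\Pi\to\Gamma_j=\Pi/\Pi^{[j]}$ be the quotient map. Then $\Gamma_j^{(j+1)}=1$, and $\Gamma_j$ is PTFA for $j\le n-1$. The layer $\Pi^{[j]}/\Pi^{[j+1]}$ is abelian. It is torsion-free if $j<n-1$ and has exponent dividing $p$ if $j=n-1$. The target in the definition of $\Pi^{[j+1]}$ is $H_1(W;\mathcal K_j[t^{\pm1}])$.

We claim that
$$\sum_{s=1}^a\rho(M^s,\psi_j)=0\qquad(0\le j\le n).\tag{6.1}$$
We check the three kinds of pieces of $W$.

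* By (R4), $\rho(M_K,\psi_j)=0$.
* Relative to its bottom boundary, $V$ is built from annuli attached along meridians. Meridians have infinite order in $\Gamma_j$, so the relative homology has $L^2$-dimension zero. Also, $H_2(V;\mathbb Z)$ comes from the boundary. So both signatures of $V$ vanish.
* In a cap for $K_l$ with $l>i$, the subgroup $E^{(j)}$ maps into $\Pi^{[j]}$. The image of $\pi_1\hat P$ lies in $E^{(n-1)}$ and is divisible by $p$ modulo $E^{(n)}$. So $\psi_n$ kills $\pi_1\hat P$, and hence $\pi_1B$. By Lemma 5.4, the boundary of the cap has $\rho$-invariant zero for each $\psi_j$.

Together with (R1), these prove (6.1).

*The induction.* Write $R_j=\phi^{-1}(E^{(j)})\subset\pi_1\Sigma$, and consider the statement

$(*_j)$ On the fiber of every $M^s$, the kernel of $\psi_j$ is $R_j$.

The statement $(*_0)$ is clear. Assume $(*_j)$ for some $j\le n-1$. Then $\pi_1P$ and the curves $\mu_l$ map into the layer $\Pi^{[j]}/\Pi^{[j+1]}$, so Lemma 5.2 applies to $\psi_{j+1}$. Call $M^s$ *good* if $\psi_{j+1}$ kills all four curves $\mu_l$ on its fiber. By Lemma 5.2(a),
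$$\rho(M^s,\psi_{j+1})>0\quad\text{if }M^s\text{ is not good.}\tag{6.2}$$

Suppose $M^s$ is good, and let $L'$ be the kernel of
$$H_1(\Sigma;\mathcal K_j)\to H_1\big(W;\mathcal K_j[t^{\pm1}]\big).$$
The loops $f^m(\mu_l)$ are conjugate to $\mu_l$ in $\pi_1M^s$, so their classes lie in $L'$.

We compare $f$ with $f_0$ on $R_j/[R_j,R_j]$. The planar surface $P$ lifts to the corresponding cover. By (2.1), twists about curves in $P$ act by commuting transvections, so $\beta$ acts trivially. Also by (2.1), $\tau$ fixes the image of $\ker\phi$, since the $\mu_l$ bound disks in $\mathcal H$. Therefore $f^m(\mu_l)$ and $f_0^m(\mu_l)$ have the same class.

Lemma 2.2 now gives $L\subset L'$. Lemma 5.5 gives $L'\subset L^\perp=L$. Thus $L'=L$, which means that for $w\in R_j$,
$$\psi_{j+1}(w)=1\iff\text{all Fox derivatives of }\phi(w)\text{ vanish in }\mathbb F_{(j)}[E/E^{(j)}].\tag{6.3}$$

First let $j<n-1$. By (6.3), the kernel of $\psi_{j+1}$ on a good component is $R_{j+1}$. This is also the kernel of
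$$\pi_1M\to\pi_1Z\to\pi_1X/E^{(j+1)},$$
where the second map kills $\pi_1B$. That map exists because $j+1\le n-1$. By (R1) and Lemma 5.4, every good component has $\rho(M^s,\psi_{j+1})=0$. Comparing (6.1) with (6.2), we see that every component is good. This proves $(*_{j+1})$.

Finally let $j=n-1$. By (6.3) and the choice of $p$, all four curves $d_l$ survive in $\Gamma_n$ on a good component. Lemma 5.2(b) gives $\rho(M^s,\psi_n)>0$ for such a component, and (6.2) gives the same for all the others. This contradicts (6.1) and proves (2).

For (3), suppose that $f$ extends to some handlebody. The map $f_*-1$ is invertible on $H_1(\Sigma)$, since $f$ is the monodromy of a knot. So it is invertible on the homology of that handlebody in degree one. The mapping torus of the extension then has the homology of a circle, and it is an $(n.5)$-solution for $K_i$. This contradicts (2).

On the other hand, $f_1$ extends over $\mathcal H$, and $ff_1^{-1}=\beta$. The longitudes of a framed pure braid in $\gamma_k\mathrm{Mod}(P)$ lie in $\gamma_k\pi_1P$ (see [Le]). So $\beta$ changes any loop only by inserting conjugates of elements of $\gamma_k\pi_1P$. It follows that $\beta\in\mathcal J(k)$. Since $\phi(\gamma_2\pi_1P)\subset E^{(n)}$, it also follows that $\phi\beta_*\equiv\phi$ modulo $E^{(n)}$. ∎

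**Corollary 6.2.** *For $n\ge2$ and for $g=16$ or $g\ge18$, the fibered knots of genus $g$ in $\mathcal F_n$ generate a subgroup of infinite rank in $\mathcal F_n/\mathcal F_{n.5}$.*

*Proof.* Add to each $K_i$ copies of the square knot and of $8_9$. These are fibered ribbon knots of genus 2 and 3. ∎

The knots $K_i$ are in particular linearly independent in both the smooth and the topological concordance groups. The theorem shows that, even for a fixed genus, no single term of the solvable filtration decides whether a fibered knot is slice or whether its monodromy extends to a handlebody.

We have not tried to minimize the genus. We also do not know whether all the terms together suffice, that is, whether a fibered knot lying in every $\mathcal F_n$ has a monodromy that extends to some handlebody.
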